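\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}
\title{The Complexity of Quadratic Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender's payoff is a quadratic function of the posterior mean of a
vector. For a Gaussian prior, her optimal signal is found by diagonalizing a
matrix. For arbitrary finite priors, I show that tractability is governed by
the numbers of convex and concave directions of the payoff. With boundedly
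many concave directions, the problem can be solved to exponential precision
in polynomial time. With one convex direction and arbitrarily many concave
ones, it is NP-hard but has a fully polynomial approximation scheme. With two
convex directions, it is NP-hard to secure even an exponentially small share
of the gain from persuasion. The Gaussian formula overstates that gain by at
most the reciprocal of the smallest prior probability, and no polynomial-time
estimate improves the exponent in this guarantee unless
$\mathrm{P}=\mathrm{NP}$. The inapproximability with two convex directions is
due to skewed tails: under bounded skewness, there is an approximation scheme
for every fixed number of convex directions.
\end{abstract}

\section{Introduction}

An institution that publishes information usually wants its audience to
learn some things and not others. A statistical agency wants to report
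economic conditions while protecting its respondents. A bank supervisor may
want markets to understand aggregate risk without reacting to the position
of each bank. A platform wants buyers to find good products, especially the
profitable ones. Since these variables are correlated, a statement about one
moves beliefs about the rest. This paper asks when the best statement can be
computed.

I study the standard model of this tradeoff, in which the sender's payoff is
a quadratic function of the posterior mean of a vector. Along a
\textbf{convex direction} of the payoff, she gains from moving beliefs. Along
a \textbf{concave direction}, she loses. If the prior is Gaussian, she can
choose independent coordinates of the two kinds and reveal only the convex
ones (Tamura 2018). For other priors, uncorrelated coordinates need not be
independent, and this policy can leak the very information she wants to hide.
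The general solution known for finite priors is a program over completely
positive matrices (Sayin and Ba\c{s}ar 2022), which comes with no polynomial
bound on running time. It leaves open which payoffs admit an efficient
solution, and what can be guaranteed for those that do not.

Table 1 gives the answer. Here $r$ and $q$ count the convex and concave
directions, $L$ is the length of the input, and performance is measured by
the gain over disclosing nothing. The algorithms secure a share
$1-\varepsilon$ of the optimal gain.

\begin{center}
\textbf{Table 1. Quadratic Persuasion with an Arbitrary Finite Prior}
\smallskip

{\small
\begin{tabular}{lll}
\hline\hline
Payoff & Attainable & Not attainable \\ \hline
$q$ bounded & time $n^{q+1}\poly(L,\log\frac1\varepsilon)$ &
a constant share in time $f(q)L^{o(q)}$ \\
$r=1$ & time $\poly(L,\frac1\varepsilon)$ &
time $\poly(L,\log\frac1\varepsilon)$ \\
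$r\geq2$ & an estimate within a factor $\mu_{\min}^{-1}$ &
a factor $\mu_{\min}^{-(1-\eta)}$ or $2^{L^{1-\eta}}$ \\ \hline\hline
\end{tabular}}
\smallskip

{\scriptsize\parbox{0.92\hsize}{\textit{Note.} There are $n$ states,
$\mu_{\min}$ is the smallest prior probability, and $\eta\in(0,1)$ is
arbitrary. The last row concerns polynomial time. The negative result in the
first row assumes the Exponential Time Hypothesis; the others assume
$\mathrm{P}\neq\mathrm{NP}$.}}
\end{center}

The main finding is the break between the last two rows. A sender who wants
to convey one statistic can do so almost optimally, however many others she
wants to conceal and however irregular the prior. A sender who wants to
convey two has no useful general guarantee. The reason for the first result
is that a message can be diluted with uninformative noise. Dilution shrinks
the posterior mean along a ray, so it scales the benefit and the cost of the
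message by the same factor. This one degree of freedom is enough to round one
convex coordinate. With two convex coordinates, a Subset Sum problem can be
hidden in the choice of which rare states to pool.

Rare states are essential to that construction, and they must be lopsided.
If the upper and lower tails of every linear statistic are comparable, as
they are under a symmetric prior, an approximation scheme exists for each
fixed $r$.

\textbf{Related literature.} The model is a case of Bayesian persuasion
(Kamenica and Gentzkow 2011). Rayo and Segal (2010) solve the problem in which
the payoff is the product of two posterior means, so that $r=q=1$, and show
that pooling pairs of states suffices. Tamura (2018) derives a semidefinite
upper bound for general quadratic payoffs and shows that Gaussian priors
attain it. Yildirim (2026) obtains the same bound for public performance
ratings, together with a relaxation of Bayes plausibility to orthogonality.
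The upper bound in Proposition~\ref{prop:spectral} is theirs. Malamud and
Schrimpf (2021) and Dworczak and Kolotilin (2024) describe the geometry of
optimal multidimensional signals.

The closest computational work is Sayin and Ba\c{s}ar (2022). Their dual
program is copositive, and testing copositivity is hard (Murty and Kabadi
1987), so hardness for unrestricted payoffs is to be expected. My
contribution is to locate the boundary and to determine what approximation
can achieve on each side of it. Dughmi (2014), Bhaskar et al.\ (2016), and
Dughmi and Xu (2017) prove hardness for public signaling with other
objectives. From Bhaskar et al.\ I take the use of the ellipsoid method to
pass between signaling and the choice of a single posterior.

Several ingredients come from quadratic programming. Hager et al.\ (1991)
bound the support of an optimum by counting eigenvalues. Pardalos and Vavasis
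(1991) prove that a single eigenvalue of the wrong sign makes quadratic
programming NP-hard, and Lemma~\ref{lem:form} adapts the encoding in Matsui's
(1996) related reduction. Section~\ref{sec:skew} places a grid on the convex
coordinates, as in Vavasis (1992). His guarantee is relative to the range of
the objective, which here can be exponentially larger than the gain from
persuasion.

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:char} bounds its
value and gives the first two algorithms, and Section~\ref{sec:hard} gives the
negative results. Section~\ref{sec:skew} treats bounded skewness,
Section~\ref{sec:disc} turns to applications, and Section~\ref{sec:concl}
lists what remains open. Proofs are in the Appendix.

\section{Baseline model: a finite prior}\label{sec:model}

There are $n\geq2$ states. State $\omega$ has probability $\mu_\omega>0$ and
is described by a vector $x_\omega\in\R^d$. Write $x$ for the resulting random
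vector and $\mu_{\min}=\min_\omega\mu_\omega$. The sender commits to a signal.
If it leads to the posterior mean $w$ of $x$, she receives
\[
B(w)+b^\top w+c,\qquad B(w)\equiv w^\top Bw,
\]
where $B$ is a symmetric matrix. All data are rational, with total bit length
$L$.

Because $\E[w]=\E[x]$, her gain over disclosing nothing is
$\E[B(w-\E[x])]$. I therefore drop the affine terms and center $x$. After
restricting $B$ to the span of the $x_\omega$, I may also assume that
$\Sigma\equiv\Var(x)$ is positive definite, so $d<n$. These steps take
polynomial time. Let $r$ and $q$ be the numbers of positive and negative
eigenvalues of the restricted matrix $B$. Restriction cannot increase either
number.

A \textbf{message} is a vector $y\in\R^n_+$, where $y_\omega$ is the
probability that the state is $\omega$ and the message is sent. Let $X$ be the
matrix with columns $x_\omega$. The message has probability
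$|y|\equiv\sum_\omega y_\omega$ and posterior mean $Xy/|y|$, so its
contribution to the gain is
\[
\phi(y)\equiv\frac{B(Xy)}{|y|},\qquad \phi(0)\equiv0 .
\]
A signal is a list of messages that add up to the prior. The sender's problem
is
\begin{equation}
V\equiv\max\ \sum_s\phi(y^s)\quad\text{s.t.}\quad\sum_sy^s=\mu,\quad y^s\geq0.
\tag{P}
\end{equation}
Since $X\mu=0$, disclosing nothing yields zero, and $V\geq0$.

\begin{definition}
A signal is $\varepsilon$-optimal, for $0<\varepsilon<1$, if its gain is at
least $(1-\varepsilon)V$. An algorithm approximates \textup{(P)} within a
factor $\rho$ if it returns a number in $[V/\rho,V]$.
\end{definition}

Both notions are unaffected by adding an affine function to the payoff. The
algorithms below return signals. The hardness results apply even to
algorithms that return only a number.

\section{Characterization}\label{sec:char}

An optimal signal may contain messages with positive contributions and others
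with negative ones. If these were huge and nearly cancelled, a small relative
error in each could destroy the gain. The first lemma rules this out.

\begin{lemma}\label{lem:cancel}\textup{(Limited cancellation)}
Some optimal signal has at most $n$ messages. Moreover, $\phi(y)\leq V$
whenever $0\leq y\leq\mu$.
\end{lemma}

The second claim holds because a message and its complement move the
posterior mean in opposite directions along one line. If one is profitable,
so is the other.

A first estimate of $V$ uses only the orthogonality of $w$ and $x-w$. Let $U$
be the sum of the positive eigenvalues of
$M\equiv\Sigma^{1/2}B\Sigma^{1/2}$. This is the optimal gain under a Gaussian
prior with covariance $\Sigma$.

\begin{proposition}\label{prop:spectral}\textup{(Spectral bounds)}
$\mu_{\min}U\leq V\leq U$. A signal with two messages secures the lower bound.
\end{proposition}

The lower bound is tight within a factor of two. Before centering, let $x$
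equal $(1,0)$ and $(0,1)$ with probability $\xi\leq1/3$ each and $(0,0)$
otherwise, and let $B(w)=-2w_1w_2$. Every posterior mean has a nonpositive
payoff, full disclosure yields zero, and the prior mean yields $-2\xi^2$.
Hence $V=2\xi^2$, while $U=\xi$. The Gaussian solution would move beliefs
along $(1,-1)$, but neither rare event can become much less likely than it
already is.

Proposition~\ref{prop:spectral} also shows that $V>0$ exactly when $r\geq1$.
The next two results explain when this gain can be collected.

\begin{proposition}\label{prop:q}\textup{(Few concave directions)}
An $\varepsilon$-optimal signal can be computed in time
$n^{q+1}\poly(L,\log(1/\varepsilon))$.
\end{proposition}

A message that pools more than $q+1$ states can be split along a direction in
which the payoff is weakly convex. It is therefore enough to examine small
pools. When $q$ is large there are too many of them, and a different argument
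is needed.

\begin{proposition}\label{prop:one}\textup{(One convex direction)}
If $r=1$, an $\varepsilon$-optimal signal can be computed in time
$\poly(L,1/\varepsilon)$, for every $q$ and every prior.
\end{proposition}

To see the idea, write $B(w)=a\ell(w)^2-N(w)$, with $\ell$ linear and $N$
convex. Once the value of $\ell$ is fixed for each message, (P) is a concave
program. Simply replacing $\ell(w)^2$ by a nearby grid value is too crude,
because $a\ell(w)^2$ and $N(w)$ may agree to many digits. Instead, I change the
message from $y$ to $y+t\mu$. This leaves $Xy$ unchanged, and hence multiplies
$\phi(y)$ by a factor close to one. A suitable $t$ places $\ell(w)$ exactly on
a geometric grid, and Lemma~\ref{lem:cancel} controls the total loss.

\section{Limits to computation}\label{sec:hard}

The example after Proposition~\ref{prop:spectral} suggests how to build hard
instances. If all states but one have probability $\xi$, the sender earns a
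gain of order $\xi$ when some pool of rare states is profitable, and at most
of order $\xi^2$ otherwise.

\begin{lemma}\label{lem:rare}\textup{(Rare states)}
Take vectors $z_1,\ldots,z_m$ and a symmetric matrix $B$, and set
$G_{ij}=z_i^\top Bz_j$. Suppose $|G_{ij}|\leq g$, $0<\delta\leq g$,
$H\geq4m^3g/\delta$, and $0<\xi<1/H$. Before centering, let the prior give
probability $\xi$ to each $z_i$ and the remaining probability to $0$. Set
$v=\xi^2m^2g$.
\begin{enumerate}
\item[(i)] If $y^\top Gy\leq0$ for all $y\geq0$, then $V\leq v$.
\item[(ii)] If $y^\top Gy\geq\delta$ for some $y\in[0,1]^m$, then
$V>v/(\xi H)$.
\end{enumerate}
\end{lemma}

It remains to make the two cases hard to tell apart. Subset Sum asks whether
some subset of given positive integers $a_1,\ldots,a_k$ adds up to a given
positive integer $T$. It is NP-complete.

\begin{lemma}\label{lem:form}\textup{(Encoding Subset Sum)}
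From a Subset Sum instance, one can compute in polynomial time a rational
$\delta\in(0,1)$ and a rational quadratic form
\[
G(y)=s(y)^2+h\,\bigl(\delta h-\Lambda(y)\bigr)-N(y),
\]
where $h$ is one coordinate of $y$, the functions $s$ and $\Lambda$ are linear,
and $N$ is positive semidefinite, with the following properties.
\begin{enumerate}
\item[(i)] If the instance has no solution, then $G(y)\leq0$ for all $y\geq0$.
\item[(ii)] If it has a solution, then $G(y)=\delta$ for some zero--one vector
$y$ with $h=1$.
\end{enumerate}
\end{lemma}

The form is nonpositive on the subspace $s=h=0$, so it has at most two
positive eigenvalues. Together, the lemmas give the main negative result.

\begin{proposition}\label{prop:two}\textup{(Two convex directions)}
Fix $\eta\in(0,1)$. On instances with $r\leq2$, it is NP-hard to approximate
\textup{(P)} within a factor $\mu_{\min}^{-(1-\eta)}$, and also within a factor
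$2^{L^{1-\eta}}$.
\end{proposition}

The eigenvalues of $M$ can be computed to any precision in polynomial time.
Propositions~\ref{prop:spectral} and \ref{prop:two} therefore settle how well
the gain can be estimated.

\begin{corollary}\textup{(Optimality of the spectral estimate)}
In polynomial time, \textup{(P)} can be approximated within a factor
$2/\mu_{\min}$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm
guarantees a factor $O(\mu_{\min}^{-\alpha})$ with $\alpha<1$.
\end{corollary}

In the worst case, then, knowing the whole prior gives an efficient algorithm
little advantage over knowing its covariance and $\mu_{\min}$. The next result
supplies the other negative entries of Table 1, and shows that small
probabilities are unnecessary for hardness when $r$ is unrestricted.

\begin{proposition}\label{prop:limits}\textup{(Further lower bounds)}
\begin{enumerate}
\item[(i)] Unless $\mathrm{P}=\mathrm{NP}$, no algorithm finds an
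$\varepsilon$-optimal signal for $r=1$ in time $\poly(L,\log(1/\varepsilon))$.
\item[(ii)] Under the Exponential Time Hypothesis, no algorithm approximates
\textup{(P)} within a constant factor in time $f(d)L^{o(d)}$, for any function
$f$. Since $q\leq d$, the same holds with $q$ in place of $d$.
\item[(iii)] For every $\eta\in(0,1)$, it is NP-hard to approximate
\textup{(P)} within a factor $n^{1-\eta}$ when all states are equally likely
and their vectors may coincide.
\end{enumerate}
\end{proposition}

\section{Extension: bounded skewness}\label{sec:skew}

In Lemma~\ref{lem:rare}, beliefs can move far toward a rare state but only
slightly away from it. To measure this asymmetry, define for $0<p\leq1$ the
polytope
\[
K_p\equiv\{Xy:\ 0\leq y\leq\mu,\ |y|\leq p\}.
\]
The maximum of $u^\top z$ over $z\in K_p$ is the largest contribution that a
message of probability at most $p$ can make to $\E[u^\top x]$. It measures the
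upper tail of the statistic $u^\top x$.

\begin{definition}
The prior has skewness at most $\sigma\geq1$ if $-K_p\subseteq\sigma K_p$ for
every $p\in(0,1]$.
\end{definition}

A prior that is symmetric about its mean has skewness one, however rare its
states. Every prior has skewness at most $1/\mu_{\min}$. Indeed, if $y$ is
admissible for $K_p$, then so is $y'=|y|\mu-\mu_{\min}y$, and
$Xy'=-\mu_{\min}Xy$.

\begin{proposition}\label{prop:skew}\textup{(Bounded skewness)}
Given a bound $\sigma$ on the skewness, an $\varepsilon$-optimal signal can be
computed in time $\poly(L)\,(n\sigma/\varepsilon)^{O(r)}$.
\end{proposition}

For fixed $r$, this is a fully polynomial scheme for symmetric priors, and
also for priors with $\mu_{\min}\geq1/\poly(L)$. The algorithm separates the
convex and concave parts of $B$ anew for each probability scale $p$, using
coordinates adapted to $K_p$. Bounded skewness makes $K_p$ roughly round in
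these coordinates, which allows the convex part to be bounded by a multiple
of $V$.

\section{Discussion: applications}\label{sec:disc}

Consider first an agency that wants the public to estimate some statistics
accurately and others inaccurately, with accuracy measured by squared error.
Its gain is a weighted sum of the variances of the posterior means, with
positive weights on the published statistics and negative weights on the
protected ones. With one published statistic, $r\leq1$, and
Proposition~\ref{prop:one} applies to any number of protected ones. Conversely,
every quadratic payoff with $r\leq2$ has this form with two published
statistics, so Proposition~\ref{prop:two} applies to that case.

Consider next public information in a game whose equilibrium action profile
is an affine function $Kw+k_0$ of the posterior mean. If the sender's payoff is
quadratic in the actions and the state, her problem is an instance of (P),
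and the form $B$ vanishes on the kernel of $K$. With $k$ scalar actions in
total, it follows that $r,q\leq k$. Proposition~\ref{prop:q} then solves the
problem in polynomial time for fixed $k$, regardless of the dimension of the
state.

Finally, extend the model of Rayo and Segal (2010) to $k$ products, so that
the payoff is the sum over products of expected profit times expected
consumer value. Again $q\leq k$. Every payoff in dimension $k$ arises in this
way: let product $j$ have profit $x_j$ and value $(Bx)_j$, and use a common
positive affine rescaling to place these in $[0,1]$.
Propositions~\ref{prop:q} and \ref{prop:limits}(ii) show that, under the
Exponential Time Hypothesis, the exponent of the best running time is linear
in the number of products.

\section{Conclusion}\label{sec:concl}

For arbitrary finite priors, quadratic persuasion has efficient near-optimal
solutions when the sender has boundedly many directions to conceal or a single
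direction to convey. With two directions to convey and many to conceal, it
has none unless $\mathrm{P}=\mathrm{NP}$.

Two questions lie outside these results. I have not determined the best
approximation factor for symmetric priors when both $r$ and $q$ grow. I have
also assumed that the prior is listed explicitly. When it is available only
through samples, the rare states that determine the gain may never be
observed.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix}

Let $\Delta$ be the simplex of posteriors on the $n$ states, let
$A=X^\top BX$, and let $C=\max_{i,j}|A_{ij}|$. Then $\phi(y)=y^\top Ay/|y|$ and
$|\phi(y)|\leq C|y|$. The Euclidean norm is $\|\cdot\|$.

\begin{proof}[Proof of Lemma~\ref{lem:cancel}]
The graph of $\phi$ over $\Delta$ is a compact subset of an $n$-dimensional
affine space, and $(\mu,V)$ is the highest point above $\mu$ in its convex hull.
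This point lies in a supporting hyperplane. By Carath\'eodory's theorem in that
hyperplane, it is a convex combination of at most $n$ points of the graph.

Let $0\leq y\leq\mu$. If $\phi(y)\leq0$, the second claim follows from
$V\geq0$. Otherwise $B(X(\mu-y))=B(-Xy)>0$, and the signal $\{y,\mu-y\}$ has
gain at least $\phi(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
Orthogonality gives $\Sigma=\Var(w)+\Var(x-w)$. Thus
$W=\Sigma^{-1/2}\Var(w)\Sigma^{-1/2}$ satisfies $0\preceq W\preceq I$, and the
gain is $\tr(MW)\leq U$.

For the lower bound, I use the following theorem of Ball and Prodromou (2009).
If vectors $u_\omega$ in a Euclidean space satisfy
$\sum_\omega u_\omega u_\omega^\top=I$, and $Q$ is positive semidefinite on that
space, then some $v$ satisfies $|u_\omega^\top v|\leq1$ for all $\omega$ and
$v^\top Qv\geq\tr Q$.

Put $\tilde x_\omega=\Sigma^{-1/2}x_\omega$. Apply the theorem on the span of the
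eigenvectors of $M$ with positive eigenvalues, taking $Q$ to be the restriction
of $M$ and $u_\omega$ the projection of $\sqrt{\mu_\omega}\,\tilde x_\omega$. We
obtain $v$ with $v^\top Mv\geq U$ and
$\sqrt{\mu_{\min}}\,|\tilde x_\omega^\top v|\leq1$. The two messages
\[
y^\pm_\omega=\tfrac12\mu_\omega
\bigl(1\pm\sqrt{\mu_{\min}}\,\tilde x_\omega^\top v\bigr)
\]
each have probability $1/2$, and their posterior means are
$\pm\sqrt{\mu_{\min}}\,\Sigma^{1/2}v$. The gain is $\mu_{\min}v^\top Mv$.
\end{proof}

\noindent\textbf{Numerical precision.} If $r=0$, every algorithm discloses
nothing. If $r\geq1$, then $U$ is at least a positive eigenvalue of the rational
matrix $\Sigma B$. Cauchy's bound on the nonzero roots of its characteristic
polynomial, together with Proposition~\ref{prop:spectral}, gives a computable
rational $V_0$ with
\begin{equation}\label{eq:V0}
V\geq V_0\geq2^{-\poly(L)} .
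\end{equation}
An additive error $\varepsilon V_0$ therefore requires only
$\poly(L,\log(1/\varepsilon))$ bits of precision.

For a concave quadratic function $f$, the function $y\mapsto|y|f(Xy/|y|)$,
extended by zero at the origin, is concave, positively homogeneous, and
Lipschitz on $\R^n_+$. In particular, it is superadditive, so merging messages
that are valued by the same $f$ does not reduce their total value. For rational
data, a sum of such functions can be maximized over a rational polytope, to
additive error $\delta$, in time polynomial in the size of the program and
$\log(1/\delta)$, by the ellipsoid method (Gr\"otschel et al.\ 1988).

\begin{proof}[Proof of Proposition~\ref{prop:q}]
Fix a rational $\pi\in\R^n$, and consider maximizing $y^\top Ay-\pi^\top y$ over
$\Delta$. Choose a maximizer $y$ with minimal support $S$. Let $u\neq0$ be
supported on $S$, with coordinates summing to zero. Along $y+tu$, the objective
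changes by $t^2u^\top Au$, so $u^\top Au\leq0$. Equality would allow a move to a
maximizer with smaller support. Hence $A$ is negative definite on a space of
dimension $|S|-1$. Since $A$ has $q$ negative eigenvalues, $|S|\leq q+1$, and $y$
is the unique stationary point on the affine hull of its face. Solving one
linear system for each support of size at most $q+1$ thus finds an exact
rational maximizer.

This gives a separation oracle for
\[
D(v)=\{\pi:\ \mu^\top\pi\leq v,\ \ \pi^\top y\geq\phi(y)
\text{ for all }y\in\Delta\},\qquad 0\leq v\leq C .
\]
If $D(v)$ is nonempty, summing its inequalities over the messages of a signal
shows that $V\leq v$. The first inequality and those at the vertices of $\Delta$
already confine $\pi$ to $[-C,2C/\mu_{\min}]^n$.

Let $\delta=\varepsilon V_0/2$. After $\poly(L,\log(1/\delta))$ oracle calls, the
ellipsoid method (Gr\"otschel et al.\ 1988, Theorem 3.2.1) has one of two
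outcomes. It finds a point of $D(v)$, or it has generated a set $\mathcal Y$ of
posteriors, to which we add the vertices, such that the polytope defined using
only $y\in\mathcal Y$ has volume less than $\delta^n$. In the second case,
\[
\min\{\mu^\top\pi:\ \pi^\top y\geq\phi(y)\text{ for all }y\in\mathcal Y\}
>v-\delta ,
\]
since otherwise that polytope would contain a cube $\pi+[0,\delta]^n$. Solving
the dual linear program produces a signal with posteriors in $\mathcal Y$ and
gain above $v-\delta$. Bisection on $v$, down to an interval of length $\delta$,
gives a signal with gain at least $V-2\delta\geq(1-\varepsilon)V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Symmetric Gaussian elimination gives a rational decomposition
$B(w)=a\ell(w)^2-N(w)$, where $a>0$ and $N$ is positive semidefinite. Scale it
so that $|\ell(x_\omega)|\leq1$ for all $\omega$. Let $\theta=\varepsilon/(3n)$,
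and let $J$ be the least nonnegative integer such that $t_0=(1+\theta)^{-J}$
satisfies $at_0^2\leq\varepsilon V_0/3$. By (\ref{eq:V0}),
$J\leq\poly(L,1/\varepsilon)$. Define
\[
\mathcal T=\{\pm(1+\theta)^{-j}:\ 0\leq j\leq J\}.
\]
Use one message $y^t\geq0$ for each $t\in\mathcal T\cup\{0\}$, and solve
\begin{equation}\label{eq:grid}
\max\ \sum_t\left(at^2|y^t|-\frac{N(Xy^t)}{|y^t|}\right)
\quad\text{s.t.}\quad\sum_ty^t=\mu,\quad
\ell(Xy^t)=t|y^t|\ \ (t\in\mathcal T).
\end{equation}
The objective is concave and never exceeds the true gain. It suffices to show
that its maximum is at least $(1-5\varepsilon/6)V$, since the program can then
be solved to additive error $\varepsilon V_0/6$.

Start from an optimal signal with at most $n$ messages. Give the label $0$ to
each message whose posterior mean satisfies $|\ell(w)|\leq t_0$. Valuing these
messages as in (\ref{eq:grid}) loses at most $at_0^2\leq\varepsilon V/3$ in
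total.

For every other message $y$, choose $\kappa\in[1,1+\theta]$ such that
$t=\ell(w)/\kappa$ belongs to $\mathcal T$. Replace $y$ by
\[
\tilde y=y+(\kappa-1)|y|\mu
\]
and give it the label $t$. Then $X\tilde y=Xy$ and $|\tilde y|=\kappa|y|$. Thus
$\tilde y$ satisfies the constraint for its label, and (\ref{eq:grid}) values it
at $\phi(y)/\kappa$. This is at least $\phi(y)$ if $\phi(y)\leq0$. Otherwise it
is at least $\phi(y)-\theta V$, by Lemma~\ref{lem:cancel}. These replacements
lose at most $n\theta V=\varepsilon V/3$.

The new messages sum to $\bar\kappa\mu$ for some $\bar\kappa\in[1,1+\theta]$.
Divide them all by $\bar\kappa$ and merge those with the same label. The result
is feasible in (\ref{eq:grid}). Since $\theta\leq\varepsilon/6$, its value is at
least $(1-2\varepsilon/3)V/(1+\theta)\geq(1-5\varepsilon/6)V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Without centering, the gain is $\E[B(w)]-B(\bar x)$, where
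$\bar x=\xi\sum_iz_i$ and $|B(\bar x)|\leq v$. Every posterior mean is a
nonnegative combination of the $z_i$, which proves (i).

For (ii), send one message with probability $y_i$ in rare state $i$, and a second
message in all remaining cases. The first contributes
$\xi\,y^\top Gy/|y|\geq\xi\delta/m$ to $\E[B(w)]$. The second has probability at
least $1/2$, because $m\xi<m/H\leq1/4$, so it contributes at least $-2v$. Hence
\[
\frac Vv\geq\frac{\delta}{\xi m^3g}-3\geq\frac4{\xi H}-3>\frac1{\xi H},
\]
as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Let $a=\max\{a_1,\ldots,a_k,T\}$ and $\delta=16^{-k}/(12a)$. The coordinates of
$y$ are $h$, a pair $b_i,c_i$ for each $i$, and a pair $u_{ij},v_{ij}$ for each
$i<j$. Set
\[
s=\sum_i4^{-i}b_i,\qquad
\Lambda=\sum_i16^{-i}b_i+2\sum_{i<j}4^{-i-j}u_{ij}.
\]
Let $N$ be $1/\delta$ times the sum of the squares of the residuals
\[
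b_i+c_i-h,\qquad u_{ij}-v_{ij}-b_i-b_j+h,\qquad\sum_ia_ib_i-Th .
\]

For (ii), let $b$ be the indicator of a solution. Put $h=1$, $c_i=1-b_i$,
$u_{ij}=b_ib_j$, and $v_{ij}=(1-b_i)(1-b_j)$. All residuals vanish and
$s^2=\Lambda$, so $G=\delta$.

For (i), fix $y\geq0$. Let $e$ be the largest absolute residual, and put
$\bar h=h+e$. Nonnegativity of the coordinates gives
\[
0\leq b_i\leq\bar h,\qquad u_{ij}\geq\max\{0,\ b_i+b_j-\bar h\}.
\]
If $\bar h=0$, then $s=h=0$ and $G\leq0$. Otherwise rescale $y$ so that
$\bar h=1$. Then $h=1-e$ and $0\leq s\leq1/3$. Considering the two cases
$b_j\leq1-b_i$ and $b_j>1-b_i$ shows that
\[
u_{ij}\geq b_ib_j-b_i(1-b_i).
\]
Since $2\sum_{j>i}4^{-i-j}\leq\frac23\,16^{-i}$, it follows that
\begin{equation}\label{eq:frac}
\Lambda-s^2\geq\frac13\sum_i16^{-i}b_i(1-b_i)\geq\frac{16^{-k}}3F,
\qquad F\equiv\sum_ib_i(1-b_i).
\end{equation}
The last residual gives $|\sum_ia_ib_i-T|\leq(T+1)e\leq2ae$. Rounding $b_i$ to a
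nearest integer changes it by at most $2b_i(1-b_i)$. As the instance has no
solution, the rounded sum differs from $T$ by at least one. Therefore
$1\leq2aF+2ae$, and (\ref{eq:frac}) gives $\Lambda\geq s^2+2\delta-e/3$.
Consequently,
\begin{align*}
G&\leq s^2+\delta-(1-e)\left(s^2+2\delta-\frac e3\right)-\frac{e^2}\delta\\
&\leq-\delta+e\left(\frac19+2\delta+\frac13\right)-\frac{e^2}\delta
\ \leq\ -\delta+e-\frac{e^2}\delta\ <\ 0,
\end{align*}
which proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Apply Lemma~\ref{lem:rare} to the matrix $B$ of the form in
Lemma~\ref{lem:form}, with the $z_i$ equal to the coordinate vectors and
$\xi=2^{-t}$. The resulting instance has $r\leq2$ and $\mu_{\min}=\xi$. There is
an integer $P\geq2$, polynomial in the length of the Subset Sum instance and
independent of $t$, such that we may take $H=2^P$ and have $L\leq Pt$.

For $t>P$, an approximation within a factor $2^{t-P}$ returns a number above $v$
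exactly when the Subset Sum instance has a solution. Take $t=P^K$, with $K$ a
sufficiently large constant depending on $\eta$. The reduction is polynomial,
and $t-P$ exceeds both $(1-\eta)t$ and $(Pt)^{1-\eta}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(i) Set $h=1$ in Lemma~\ref{lem:form}. This gives a quadratic function $F(w)$ of
the remaining $m$ coordinates with at most one convex direction. Let the state
vectors be $0$ and $m$ times each coordinate vector. Their convex hull contains
$[0,1]^m$ and lies in $\R^m_+$. The maximum of $F$ on it is at least $\delta$ if
the Subset Sum instance has a solution, and at most zero otherwise.

Let $\hat F(\mu)=F(\E_\mu[x])+V(\mu)$ be the sender's optimal total payoff at
prior $\mu$. This is the concave envelope of $\mu\mapsto F(\E_\mu[x])$, so it has
the same maximum. The proposed algorithm would evaluate $\hat F$ at any rational
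prior, after deleting null states, in time polynomial in the number of digits
requested. It would thus give a weak membership oracle for
\[
\{(\mu,t):\ \mu\in\Delta,\ -R-1\leq t\leq\hat F(\mu)\},
\]
where $R$ bounds $|F|$ on the convex hull. Within its affine hull, this convex
body has explicit inner and outer balls. For such a body, weak membership yields
weak linear optimization in polynomial time (Gr\"otschel et al.\ 1988, Section
4.3). We could then compute $\max\hat F$ within $\delta/3$ and decide Subset Sum.

(ii) The Exponential Time Hypothesis implies that, for some $c>0$, Subset Sum
with $N$ items of $O(N)$ bits cannot be solved in time $O(2^{cN})$. This follows
from the sparsification lemma of Impagliazzo et al.\ (2001) and the standard
reduction from 3-SAT, which uses a number of items linear in the number of
variables and clauses.

Split the items into $k$ groups of size at most $\lceil N/k\rceil$, and let
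$a=\sum_ia_i$. Give $\R^{3k}$ the coordinates $(h_j,s_j,t_j)_{j\leq k}$. For each
group $j$ and each subset sum $b$ of that group, create a vector equal to
$(1,b,b^2)$ in block $j$ and zero elsewhere. Define
\[
B=\frac{h_1^2}{k+2}-\Bigl(\sum_js_j-Th_1\Bigr)^2
-\sum_j(h_jt_j-s_j^2)-4a^2\sum_j(h_j-h_1)^2 .
\]
A solution selects one vector from each group, and $B=1/(k+2)$ at their sum.

Suppose there is no solution, and take any nonnegative combination of the
vectors. Its normalized weights in group $j$ define a distribution on that
group's subset sums, with mean $m_j$ and standard deviation $\nu_j$. If $h_j=0$,
use any such distribution. Then $s_j=h_jm_j$ and $h_jt_j-s_j^2=h_j^2\nu_j^2$.
Some subset sum of group $j$ lies within $\nu_j$ of $m_j$, so
\[
1\leq\Bigl|\sum_jm_j-T\Bigr|+\sum_j\nu_j .
\]
Multiply by $h_1$ and use $\sum_j(m_j+\nu_j)\leq2a$ to obtain
\[
h_1\leq\Bigl|\sum_js_j-Th_1\Bigr|+\sum_jh_j\nu_j+2a\max_j|h_j-h_1| .
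\]
The Cauchy--Schwarz inequality for these $k+2$ terms gives $B\leq0$.

Lemma~\ref{lem:rare} now produces any desired constant gap, with $d\leq3k$ and
$L\leq2^{O(N/k)}\poly(N)$. For a sufficiently large constant $k$, a running time
$f(d)L^{o(d)}$ would be $O(2^{cN})$.

(iii) Let $\Gamma$ be the adjacency matrix of a graph on $m$ vertices with clique
number $\kappa$. Motzkin and Straus (1965) show that
$y^\top\Gamma y\leq(1-1/\kappa)|y|^2$ for $y\geq0$. Given $k\geq2$, set
\[
G(y)=y^\top\Gamma y-\frac{k-2}{k-1}\Bigl(\sum_iy_i\Bigr)^2 .
\]
If $\kappa<k$, then $G\leq0$ on $\R^m_+$. If $\kappa\geq k$, the indicator of a
$k$-clique gives $G=k/(k-1)\geq1$. Apply Lemma~\ref{lem:rare} with
$g=\delta=1$, $H=4m^3$, and $\xi=1/n$, where $n=H^K$ for a constant integer
$K>1/\eta$. Split the common state into $n-m$ identical states, which does not
change $V$. The prior is then uniform, and the gap exceeds
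$n/H\geq n^{1-\eta}$. Deciding whether $\kappa\geq k$ is NP-hard.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skew}]
Choose $p_0=2^{-J}$, with $1\leq J\leq\poly(L,\log(1/\varepsilon))$, such that
$2Cnp_0\leq\varepsilon V_0/3$. Fix $p\in\{1,\frac12,\ldots,2p_0\}$.

First find an invertible matrix $Z$, with columns in $K_p$, such that every
$z\in K_p$ has $\|Z^{-1}z\|_\infty\leq2$. This is a barycentric spanner
(Awerbuch and Kleinberg 2008). Start with $d$ independent vectors of the form
$p\mu_\omega x_\omega$. While some vertex of $K_p$ has a coordinate exceeding two
in absolute value in the current basis, substitute it for the corresponding
column. Linear programming finds such a vertex, and each substitution more than
doubles $|\det Z|$. The procedure therefore stops in polynomial time.

By the skewness bound, $K_p$ contains $\pm1/\sigma$ times each column of $Z$. By
convexity, it contains $Zc$ whenever $\|c\|\leq1/(\sigma\sqrt d)$.
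Lemma~\ref{lem:cancel} gives $B(z)\leq pV$ on $K_p$. Hence
\begin{equation}\label{eq:top}
\lambda_{\max}(Z^\top BZ)\leq\sigma^2d\,pV .
\end{equation}
Write the spectral decomposition as $Z^\top BZ=R^\top DR-N$, where $R$ has $r$
orthonormal rows, $D$ is the diagonal matrix of positive eigenvalues, and
$N\succeq0$. Put $\zeta(w)=pRZ^{-1}w$. For $t\in\R^r$, define
\[
f_{p,t}(w)=B(w)-p^{-2}\bigl(\zeta(w)-t\bigr)^\top D\bigl(\zeta(w)-t\bigr).
\]
This function is at most $B$. It is concave, because its quadratic part is
$-N(Z^{-1}w)$.

Let $\theta^2=\varepsilon/(3n\sigma^2d)$. Take a cubic grid in $\R^r$, with
$(n\sigma/\varepsilon)^{O(r)}$ points, that comes within distance $\theta$ of
every point in the ball of radius $4\sqrt d$. A message $0\leq y\leq\mu$ with
$p/2<|y|\leq p$ has $Xy\in K_p$, so its posterior mean satisfies
$\|\zeta(w)\|\leq4\sqrt d$. By (\ref{eq:top}), some grid point $t$ satisfies
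\begin{equation}\label{eq:loss}
\phi(y)-|y|f_{p,t}(w)\leq p\cdot p^{-2}\cdot\sigma^2d\,pV\cdot\theta^2
=\frac{\varepsilon V}{3n}.
\end{equation}

Now form a concave program with one message for each pair $(p,t)$, valued by
$f_{p,t}$, and one fully revealing message for each state, valued exactly.
Require the messages to sum to $\mu$. The objective never exceeds the true gain.

To bound its maximum, take an optimal signal with at most $n$ messages. Split
each message of probability at most $p_0$ into fully revealing messages, at a
total cost of at most $2Cnp_0\leq\varepsilon V/3$. Label each other message by a
pair $(p,t)$ satisfying (\ref{eq:loss}), and merge equal labels. The resulting
value is at least $(1-2\varepsilon/3)V$.

Finally, round the affine coefficients of each $f_{p,t}$ and a square-root factor
of the negative of its quadratic part. This preserves concavity, and
polynomially many bits keep the uniform error on the convex hull of the states
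below $\varepsilon V_0/9$. Solve the rounded program to additive error
$\varepsilon V_0/9$. The signal obtained has true gain at least
$(1-2\varepsilon/3)V-\varepsilon V_0/3\geq(1-\varepsilon)V$.
\end{proof}

\end{document}
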